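# Faces of coherent logarithmic schemes and the components of Alexeev's moduli stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poiret and Ranganathan cover a coherent log scheme, set-theoretically, by its fine faces. We replace the faces by a universal finite cover, which is necessary in the presence of monodromy. For formally binomial log schemes we show that the faces recover the normalization, the fundamental cycle, and a filtration of the structure sheaf of the seminormalization. We then construct a canonical formally binomial log structure on all of Alexeev's compactification of $\mathcal A_g$ over $\mathbb C$. This proves the saturated form of their Conjecture D.

## 1. Introduction

Monoids are commutative and written multiplicatively. Log structures live on the small étale site. *Coherent* means having local charts by finitely generated monoids. We write $\mathbb A_H$ for $\operatorname{Spec}\mathbb Z[H]$, or for $\operatorname{Spec}\mathbb C[H]$ when working over $\mathbb C$. Theorems 1 and 2 apply equally to Deligne–Mumford stacks.

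### Previous results

Theorem A of Poiret–Ranganathan [PR] states that the fine faces of a coherent log scheme $X$ are jointly surjective closed immersions, and that the integralization $X^{\rm int}$ is one of them. It does not determine multiplicities, or which faces are irreducible components. For $X=\mathbb A_H$, such information comes from the theory of binomial ideals [ES, DMM].

Conjecture D of [PR] concerns Alexeev's stack $\overline{\mathcal{AP}}_g$ of principally polarized stable semiabelic pairs, which is reducible in general [Al2]. It predicts a coherent log structure whose maximal fine faces are the components of the normalization. Alexeev described infinitesimal deformations by semigroup algebras, and the normalized closures of totally degenerate strata by toric varieties [Al1, §§5.9–5.12]. Olsson gave a logarithmic description of the normalized main component [Ol]. I know of no earlier construction of the conjectured structure on the whole stack.

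### New results

For a log scheme $Y$, put $Y^+=(\underline Y,M_Y\sqcup\{\infty\})$, where $\infty$ is absorbing and maps to $0$. Morphisms $Y^+\to X$ are the pointed morphisms of [PR], which follow [HMU].

**Theorem 1.** For every coherent $X$ there is a fine log scheme $\mathsf F(X)$ such that, naturally in fine $Y$,
$$\operatorname{Hom}(Y,\mathsf F(X))=\operatorname{Hom}(Y^+,X).$$

(a) The underlying map $\nu:\mathsf F(X)\to X$ is finite, unramified and surjective. The integralization, and every fine face of [PR], is open and closed in $\mathsf F(X)$.

(b) The locus $\mathsf F(X)^\circ$ of trivial log structure is the disjoint union of locally closed subschemes that partition $X$.

(c) $\mathsf F$ takes finite limits to fine limits. Its saturation $\mathsf F^s(X)=\mathsf F(X)^{\rm sat}$ takes finite limits to fs limits.

Closed immersions do not suffice: Example 2.1 shows that Theorem A of [PR], which holds given a global chart, fails in general.

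For Noetherian $X$, a *stratum* is a connected component of $\mathsf F(X)^\circ$. A *saturated face* is a connected component $\Phi$ of $\mathsf F^s(X)$. It is *maximal* if its image is maximal among such images. Let $\partial\Phi$ be the reduced locus where its log structure is nontrivial.

Call a coherent $X$ of finite type over $\mathbb C$ *formally binomial* if each closed point $x$ admits:

- a finitely generated monoid $H$ and a closed point $y\in\mathbb A_H$;
- a local $\mathbb C$-algebra $\mathcal R$ that is a power series ring over both $\widehat{\mathcal O}_{X,x}$ and $\widehat{\mathcal O}_{\mathbb A_H,y}$;
- compatible isomorphisms between the two induced log structures on all $\mathcal R/\mathfrak m^n$.

This includes coherent base changes of toroidal varieties along log smooth maps (Proposition 3.1).

**Theorem 2.** Let $X$ be formally binomial.

(a) Each saturated face is toroidal and is the normalization of the closure of a unique stratum. The normalization of $X_{\rm red}$ is the disjoint union of the maximal saturated faces. Also, $\mathsf F(X)$ is reduced.

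(b) Let $\eta$ be the generic point of $\nu(\Phi)$. Let $M$ be the pullback of $M_X$ to $K=\overline{\kappa(\eta)}$, and $\mathfrak n=M\setminus K^*$. Then
$$\operatorname{length}\mathcal O_{X,\eta}=\mu(\Phi):=\#\Big\{\text{free $K^*$-orbits in }M\setminus\bigcap\nolimits_j\mathfrak n^j\Big\}.$$
Hence $\Phi$ is maximal if and only if $\mu(\Phi)<\infty$, and $[X]=\sum_{\Phi\text{ maximal}}\mu(\Phi)\,\nu_*[\Phi]$.

(c) The seminormalization $X^{\rm sn}$ has Du Bois singularities. Its structure sheaf has a canonical finite filtration with
$$\operatorname{gr}\mathcal O_{X^{\rm sn}}\cong\bigoplus\nolimits_\Phi\nu_*\mathcal O_\Phi(-\partial\Phi).$$

**Theorem 3.** For every $g$, the stack $\overline{\mathcal{AP}}_g$ over $\mathbb C$ has a canonical coherent log structure, and it is formally binomial. Its trivial locus is $\mathcal A_g$, and its integralization is the reduced main component.

Consequently the maximal saturated faces are exactly the components of the normalization. All these components are toroidal, and the seminormalization of $\overline{\mathcal{AP}}_g$ is Du Bois.

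This is Conjecture D over $\mathbb C$, with faces taken as in Theorem 1 and saturated. Saturation plays the role of normalization, as it does in [PR, §4.1]. I do not claim that the unsaturated faces are normal, and I do not treat positive characteristic.

## 2. Proof of Theorem 1

A morphism $Y^+\to\mathbb A_H$ is a homomorphism $H\to\Gamma(Y,M_Y\sqcup\{\infty\})$. A section of this sheaf equals $\infty$ on an open and closed set. Since $H$ is finitely generated, $Y=\coprod_FY_F$, where $F$ runs over the finitely many faces of $H$ and exactly $H\setminus F$ goes to $\infty$ on $Y_F$. On $Y_F$ the remaining datum is a homomorphism $F^{\rm int}\to M_Y$. Therefore
$$\mathsf F(\mathbb A_H)=\coprod\nolimits_F\mathbb A_{F^{\rm int}}.\tag{1}$$
Each summand is a closed subscheme of $\mathbb A_H$.

If $X'\to X$ is strict, then $\mathsf F(X)\times_{\underline X}\underline X'$ has the universal property of $\mathsf F(X')$. So $\mathsf F(X)$ exists étale locally and is finite and unramified there. The local solutions glue by the universal property and descent. In a chart, $X^{\rm int}$ and the fine faces of [PR] are by definition pullbacks of summands of (1), so they are open and closed.

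The trivial locus of $\mathbb A_{F^{\rm int}}$ is $\mathbb A_{F^{\rm gp}}$, the subscheme where $F$ is invertible and $H\setminus F$ vanishes. These subschemes partition $\mathbb A_H$, so $\nu$ is surjective.

Define the *height* of $x$ as the maximal length of a chain of faces of $\overline M_{X,x}$. The closure of $\mathbb A_{F^{\rm gp}}$ meets another piece only if it is indexed by some $F'\subsetneq F$, and the height is strictly larger there. Thus $X_i=\{\text{height}\ge i\}$ is closed, and the height $i$ part of $\mathsf F(X)^\circ$ is a locally closed subscheme with support $X_i\setminus X_{i+1}$. This proves (a) and (b).

Finite limits of coherent log schemes are limits among all log schemes. So (c) follows from the universal property. ∎

**Example 2.1.** Let $C\subset\mathbb P^2_{\mathbb C}$ be an irreducible nodal cubic. Restrict the divisorial log structure of $(\mathbb P^2,C)$ to $C$, and impose the relation $t=-t$ for local equations $t$ of $C$. The result $X$ is coherent. At the node it has the chart
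$$\langle a,b,\epsilon\mid\epsilon^2=1,\ \epsilon ab=ab\rangle,\qquad\epsilon\mapsto-1.$$
The four summands of (1) pull back to the node, the two branches, and the empty scheme. Hence $\mathsf F(X)=\mathbb P^1\sqcup\{\text{node}\}$, where $\mathbb P^1\to C$ is the normalization. A fine face of [PR] is open and closed in $\mathsf F(X)$ and is a closed subscheme of $C$. Those faces therefore cover only the node.

## 3. Proof of Theorem 2

**(a)** Fix $x,H,y,\mathcal R$ as in the definition. The functor $\mathsf F^s$ commutes with strict base change. So $\mathsf F^s(X)$ and $\mathsf F^s(\mathbb A_H)$ have compatibly isomorphic pullbacks to all $\mathcal R/\mathfrak m^n$. By finiteness, their pullbacks to $\mathcal R$ are isomorphic as schemes.

At corresponding closed points, the complete local rings thus have a common power series extension. The characteristic monoids agree, and so do the extended ideals $I$ generated by the nonunits of the log structures. Kato's log regularity condition says that $\mathcal O/I$ is regular and
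$$\dim\mathcal O=\dim\mathcal O/I+\operatorname{rk}\overline M^{\rm gp}.$$
It holds for $\mathsf F^s(\mathbb A_H)=\coprod\mathbb A_{F^{\rm sat}}$, hence for $\mathsf F^s(X)$. So $\mathsf F^s(X)$ is toroidal [Ka2]. The same comparison shows that $\mathsf F(X)$ is reduced, because $\mathbb C[F^{\rm int}]\subset\mathbb C[F^{\rm gp}]$ is reduced.

Each $\Phi$ is now normal and irreducible, and its dense trivial locus is a stratum. As $\nu$ is finite, $\Phi$ is the normalization of the closure of that stratum. Each generic point of $X$ is the generic point of exactly one stratum. This proves (a).

**(b)** First let $X=\mathbb A_H$; this computation is in the spirit of [DMM]. Localize $H$ so that $\eta$ is a generic point of the smooth scheme $\mathbb A_{H^*}$. Then $\mathfrak p=H\setminus H^*$ generates the maximal ideal at $\eta$, and
$$(\mathfrak p)^j/(\mathfrak p)^{j+1}=\bigoplus\nolimits_h\mathbb C[H^*/\operatorname{Stab}(h)],$$
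summed over the $H^*$-orbits in $\mathfrak p^j\setminus\mathfrak p^{j+1}$. A summand has rank one at $\eta$ if $\operatorname{Stab}(h)$ maps trivially to $K^*$, and rank zero otherwise. The first case occurs exactly when the orbit of $h$ in $M=H\times^{H^*}K^*$ is free. Summing over $j$ gives the formula.

In general, let $W$ be the stratum containing $\eta$. Choose a closed point $x\in W$ and data $H,y,\mathcal R$ for it. Both $W$ and the stratum through $y$ pull back to the ideal $\mathfrak q\subset\mathcal R$ generated by the logarithmic nonunits. It is prime because strata are smooth. By flatness, the local rings at the generic points of both strata have the same length as $\mathcal R_{\mathfrak q}$.

It remains to compare the values of $\mu$. Take a chart $Q$ at $x$, localized so that $Q/Q^*=\overline M_{X,x}$. This quotient indexes the orbits in $M$ and determines the ideals $\mathfrak n^j$. The orbit of $q\in Q$ is free exactly when $\operatorname{Stab}_{Q^*}(q)$ maps to $1$ in $\widehat{\mathcal O}_{W,x}$. Equivalently, units act freely on its orbit in the log structure of every $\mathcal R/(\mathfrak q+\mathfrak m^n)$. This condition is the same for $X$ and $\mathbb A_H$.

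**(c)** Give the $X_i$ their reduced structure. The finite map
$$\coprod\nolimits_{\Phi\text{ of generic height }i}\Phi\longrightarrow X_i$$
is an isomorphism off $X_{i+1}$, and the preimage of $X_{i+1}$ is $\coprod\partial\Phi$. Toroidal varieties and their boundaries are Du Bois [KK]. The descent triangle for Du Bois complexes [DB] therefore gives exact triangles
$$\bigoplus\nolimits_\Phi\nu_*\mathcal O_\Phi(-\partial\Phi)\to\underline\Omega^0_{X_i}\to\underline\Omega^0_{X_{i+1}}\xrightarrow{+1}.$$
By descending induction, every $\underline\Omega^0_{X_i}$ is concentrated in degree zero. By [Sa, Proposition 5.2] it equals $\mathcal O_{X_i^{\rm sn}}$. Seminormalization does not change the Du Bois complex, so $X^{\rm sn}$ is Du Bois. The kernels of $\mathcal O_{X^{\rm sn}}\to\mathcal O_{X_i^{\rm sn}}$ form the required filtration. ∎

**Proposition 3.1.** Let $Y_1\to Y_0\leftarrow Y_2$ be maps of fs log schemes of finite type over $\mathbb C$. If $Y_1\to Y_0$ is log smooth and $Y_2$ is toroidal, the coherent fibre product is formally binomial.

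*Proof.* Work étale locally. Kato's criterion [Ka1, (3.5)] gives a chart $Q_0\to Q_1$, injective on groups, with $Y_1$ strict and smooth over $Y_0\times_{\mathbb A_{Q_0}}\mathbb A_{Q_1}$. Choose a smooth chart $Y_2\to\mathbb A_{Q_2}$ by the characteristic monoid at the given point.

The map $Q_0\to M_{Y_2}$ is the product of a map $Q_0\to Q_2$ and a character $Q_0^{\rm gp}\to\mathcal O^*$. Locally this character extends to $Q_1^{\rm gp}$. Twisting by it identifies $Y_2\times_{\mathbb A_{Q_0}}\mathbb A_{Q_1}$ with $Y_2\times_{\mathbb A_{Q_2}}\mathbb A_H$, where $H=Q_1\oplus_{Q_0}Q_2$. So the fibre product has a smooth chart by $H$. ∎

## 4. Results used for Theorem 3

From now on, base schemes are of finite type over $\mathbb C$. We use three facts from [Al1, §§1.1–1.2, 5.2–5.4 and Theorem 5.10.1].

**(F1)** $\overline{\mathcal{AP}}_g$ is a proper Deligne–Mumford stack. An object over $S$ consists of a semiabelian scheme $G$ acting on a flat projective $P/S$, with a relative effective Cartier divisor $\Theta$, subject to conditions on geometric fibres only. The fibres are connected and seminormal, and all stabilizers are tori. The locus where $G$ is abelian is $\mathcal A_g$.

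**(F2)** On a fibre, $L=\mathcal O(\Theta)$ has $h^0=1$ and $h^1=0$.

**(F3)** Over $\mathbb C$, write $1\to T\to G\to A\to0$, and let $\Lambda$ be the character lattice of $T$. There is a locally finite, $\Lambda$-periodic, face-to-face decomposition $\Delta$ of $\Lambda_{\mathbb R}$ into lattice polytopes, and a $G$-equivariant étale $\Lambda$-torsor $\tilde P\to P$, with these properties.

- The orbits of $\tilde P$ correspond to the cells, compatibly with closure and translation. Let $V(v)$ be the open union of the orbits whose cells contain $v\in\Lambda$.
- $V(0)=G\times^T\operatorname{Spec}B$ with $B=\bigoplus_{m\in\Lambda}\mathbb Ce_m$. The function $e_m$ is nonzero on the orbit of $\delta\ni0$ exactly when $m\in\mathbb R_{\ge0}\delta$.
- The pullback $\tilde L$ is $T$-linearized, and each $v\in\Lambda$ shifts weights by $v$. On the closed orbit $A\subset V(v)$, it is a principal polarization of weight $v$.

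We also use two results on stacks.

**(Slice)** [AHR, Theorem 1.1 and §3] Let $\mathcal V$ be a stack of finite type over $\mathbb C$ with separated diagonal, whose stabilizers are tori. Every $\mathbb C$-point is the image of a fixed point under a representable étale map $[\operatorname{Spec}C/T']\to\mathcal V$, where $T'$ is its stabilizer.

**(Luna)** [Alp, Theorem 6.10] Suppose a representable étale map $[\operatorname{Spec}C'/T']\to[\operatorname{Spec}C/T]$ of torus quotients sends a closed point $p$ to a closed point and preserves its stabilizer. Then, near the image of $p$, the map $\operatorname{Spec}C'^{T'}\to\operatorname{Spec}C^T$ is étale and the given map is its base change.

## 5. Construction of the log structure

The log structure will be the universal one to which the local multiplication tables of $[P/G]$ lift. The monoids involved are non-integral relatives of those in [Ol]. The use of a sheaf of lifts is inspired by [GS].

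### Patches

A *monomial algebra* over $S$ is a finitely generated algebra $B=\bigoplus_{m\in\Lambda}B_m$, graded by some lattice, with $B_0=\mathcal O_S$, all $B_m$ invertible, and reduced fibres. A *patch* is an $S$-stack $\rho:U\to S$ isomorphic to $[\operatorname{Spec}B/T]$, where $T$ has character lattice $\Lambda$.

The map $\rho$ is a good moduli space. So for closed $s\in S$, the fibre $U_s$ has a unique closed point, and any neighbourhood of that point becomes all of $U$ after shrinking $S$. Given generators $e_m$ of the $B_m$, with $e_0=1$, write $e_me_n=c(m,n)e_{m+n}$.

**Lemma 5.1.** The following hold after shrinking $S$ around $s$.

(a) Generators $e_m$ exist. There is a finite set $\Sigma$ of rational polyhedral cones covering $\Lambda_{\mathbb R}$ such that $c(m,n)$ is a unit if $m,n$ lie in a common cone, and vanishes at $s$ otherwise.

(b) Each $B[e_f^{-1}]$ is monomial, with degree $m$ generated by $e_{m+kf}/e_f^k$ for $k\gg0$. Denote its patch by $U_f$. Every point of $U_s$ is the closed point of some $(U_f)_s$.

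(c) A given line bundle on $U$ is isomorphic to $\mathcal O(m)$, for any $m$ inducing the same stabilizer character at the closed point of $U_s$.

*Proof.* (a) In a reduced fibre, $e_m^k$ spans degree $km$. So the degrees that survive on an irreducible component of the fibre at $s$ form a finitely generated monoid saturated in $\Lambda$, say $\sigma\cap\Lambda$. Let $\Sigma$ consist of these cones. Choose generators of each $\sigma\cap\Lambda$, and shrink $S$ so that the product of the corresponding $e_m$ is nonzero in every fibre. By reducedness, all monomials in these elements are then nonzero in every fibre, so they generate their graded pieces.

(b) Some cone contains $m+kf$ for infinitely many $k$. It then contains $f$ and all $m+kf$ with $k\gg0$, so the system $B_{m+kf}$ stabilizes. For the last assertion, invert the product of those homogeneous algebra generators that do not vanish at the point.

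(c) An isomorphism on the closed residual gerbe extends to a homomorphism by linear reductivity. It is invertible after shrinking. ∎

### Lifts

Let $N$ be any log structure on $S$. An *$N$-lift* of $B$ is a lift $\tilde c:\Lambda^2\to N$ of $c$ for which the rule $e_me_n=\tilde c(m,n)e_{m+n}$ makes $\coprod_mNe_m$ a commutative monoid. Changing generators multiplies $\tilde c$ by the evident units. Lifts form an étale sheaf on $S$; write $\operatorname{Lift}_N(U)$ for its sections. Note that units of $\mathcal O_S$ lift uniquely to $N$.

This notion depends only on $U$. By Lemma 5.1(c), $\rho_*\mathcal L$ is invertible for every line bundle $\mathcal L$ on $U$. A lift is equivalent to a rule lifting $ee'/e''$ to $N$, for all local generators $e,e',e''$ of
$$\rho_*\mathcal L,\qquad\rho_*\mathcal L',\qquad\rho_*(\mathcal L\otimes\mathcal L').$$
The rule must be symmetric, associative, and compatible with restriction on $S$, rescaling, and isomorphisms of line bundles. A lift $\tilde c$ has the last property because an isomorphism $\mathcal O(m)\cong\mathcal O(m')$ is multiplication by a homogeneous unit of $B$, which is also a unit of $\coprod Ne_m$.

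Inverting $e_f$ in $\coprod Ne_m$ gives a lift on $U_f$, by Lemma 5.1(b). This restriction operation is transitive. It is also intrinsic: it yields the unique lift that agrees with the original on all triples $e,e',e''$ that remain generators on $U_f$. Uniqueness holds because the generators in degrees $m+kf$, $n+kf$, $m+n+2kf$ form such a triple for $k\gg0$.

**Lemma 5.2.** There is a coherent log structure $M_U$ on $S$ with $\operatorname{Hom}(M_U,N)=\operatorname{Lift}_N(U)$. Its formation commutes with base change.

*Proof.* Work locally, with $\Sigma$ as above. Choose distinct nonzero $a_1,\dots,a_r\in\Lambda$ that include generators of every $\sigma\cap\Lambda$. For $u\in\mathbb N^r$ put $x^u=\prod e_{a_i}^{u_i}$ and $\deg u=\sum u_ia_i$. Call $u$ *standard* if the $a_i$ in its support lie in one cone. Fix a standard $u(m)$ in each degree $m$, with $u(0)=0$ and $u(a_i)$ the $i$-th basis vector. Normalize the generators by $e_m=x^{u(m)}$.

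Let $H_\Sigma$ be the universal monoid with elements $c(m,n)$ such that:

- $\coprod H_\Sigma e_m$ is a commutative monoid with identity $e_0$;
- $e_m=x^{u(m)}$ for all $m$;
- $c(m,n)$ is invertible whenever $m,n$ lie in a common cone.

An $N$-lift is exactly a lift of $H_\Sigma\to\mathcal O_S$ to $N$, and this remains true after base change. Let $M_U$ be the associated log structure.

Finite generation of $H_\Sigma$ follows by the Graver basis argument familiar from toric Hilbert schemes [PS]. Define $c[u]\in H_\Sigma$ by $x^u=c[u]e_{\deg u}$. It is invertible if $u$ is standard. By Gordan's lemma, the monoid $\{(u,w)\in\mathbb N^{2r}:\deg u=\deg w\}$ has finitely many generators. Write $(u,u(\deg u))=\sum_j(u_j,w_j)$ as a sum of them. Each $w_j\le u(\deg u)$ is standard, and multiplying the identities $x^{u_j}=c[u_j]c[w_j]^{-1}x^{w_j}$ gives
$$c[u]=\prod\nolimits_jc[u_j]c[w_j]^{-1}.$$
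Only finitely many factors can occur. Since $c(m,n)=c[u(m)+u(n)]$, these factors and the inverses of the invertible ones generate $H_\Sigma$. ∎

### Gluing

Let $(G,P,\Theta)$ be a family over $S$, and put $\mathcal P=[P/G]$. Let $\mathcal P_{\text{ét}}$ be the site of representable étale maps of finite type to $\mathcal P$. All its morphisms preserve stabilizers, because tori are connected. A *patch of $\mathcal P$* is an object of this site that is a patch over an étale $S$-scheme.

**Lemma 5.3.** Every object of $\mathcal P_{\text{ét}}$ is covered by patches. A morphism $U'\to U$ of patches is, locally on the base $S'$ of $U'$, an isomorphism onto some $(U_{S'})_f$.

*Proof.* Take a slice $\mathcal W=[\operatorname{Spec}C/T']$ through a given point, with fixed point $w$ over $s\in S$. By (F3) and Lemma 5.1(b), $\mathcal P_s$ has a patch $U_0$ whose closed point has the same image as $w$. Take a slice of $\mathcal W_s\times_{\mathcal P_s}U_0$ over these two points, and apply (Luna) to both projections. This shows that the image of $w$ is an isolated reduced point of $(\operatorname{Spec}C_0)_s$, and that the fibre of $\mathcal W$ over it is $U_0$.

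The algebra $C$ is flat over $S$, so its summands $C_m$ are too. After shrinking, $\operatorname{Spec}C_0$ is therefore connected and étale over $S$, and the finite $C_0$-modules $C_m$ are locally free. Their fibres at the image of $w$ are the spaces of sections of line bundles on $U_0$. So they have rank one by Lemma 5.1(c). The fibres of $\operatorname{Spec}C$ are reduced, being smooth over those of $\mathcal P$. Thus $\mathcal W$ is a patch.

For the second assertion, fix a closed point $t\in S'$. The closed point of $U'_t$ maps to the closed point of the fibre of some $(U_{S'})_f$. After shrinking, all of $U'$ maps into $(U_{S'})_f$. Now apply (Luna). ∎

It follows that $\operatorname{Lift}_N$ is a presheaf on patches. It also follows that any covering of a patch is refined by the pullback of an étale covering of its base. So $\operatorname{Lift}_N$ is a sheaf on patches, and it extends uniquely to a sheaf on $\mathcal P_{\text{ét}}$.

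**Proposition 5.4.** There is a coherent log structure $M_S$ with
$$\operatorname{Hom}(M_S|_{S'},N)=\operatorname{Lift}_N(\mathcal P_{S'})$$
for all étale $S'\to S$ and all log structures $N$ on $S'$. Its formation commutes with base change.

*Proof.* By uniqueness, we may replace $S$ by étale neighbourhoods of a closed point $s$. By (F3), $\mathcal P_s$ has a unique closed point. A patch $U$ through it covers $\mathcal P_s$. Since $P$ is proper, we may assume that $U$ has base $S$ and covers $\mathcal P$. We may also choose finitely many patches $W_j\to U\times_{\mathcal P}U$, with base $S$, that cover the fibre over $s$.

Let $M$ be the coequalizer of the resulting maps $\bigoplus_jM_{W_j}\rightrightarrows M_U$. It is coherent, being a finite colimit of coherent log structures. By construction,
$$\operatorname{Hom}(M,N)=\operatorname{Eq}\Big(\operatorname{Lift}_N(U)\rightrightarrows\prod\nolimits_j\operatorname{Lift}_N(W_j)\Big).\tag{2}$$
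The tautological element $\xi\in\operatorname{Lift}_M(U)$ satisfies the descent condition along the fibre over $s$. So it defines a section over $\mathcal P_s$ of the inverse image of the sheaf $\operatorname{Lift}_M$.

Since $G$ is smooth with connected fibres, an étale sheaf has the same sections on $\mathcal P$ as on $P$, and likewise on the fibre. Proper base change for sheaves of sets [SGA4, XII, 5.1] therefore extends our section to some $\xi'\in\operatorname{Lift}_M(\mathcal P)$, after shrinking. The sections $\xi'|_U$ and $\xi$ agree near $U_s$, hence everywhere after shrinking again.

For any $N$, consider
$$\operatorname{Hom}(M,N)\xrightarrow{\ \xi'\ }\operatorname{Lift}_N(\mathcal P)\longrightarrow\operatorname{Hom}(M,N),$$
where the second map is restriction to $U$ followed by (2). The composite is the identity, and the second map is injective because $U$ covers $\mathcal P$. So both maps are bijective. The same holds over every étale $S'$, and we take $M_S=M$.

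After a base change, the pullbacks of $U$ and the $W_j$ are valid choices at any closed point over $s$. Compatibility with base change thus follows from Lemma 5.2. ∎

Being canonical, the $M_S$ define a coherent log structure on $\overline{\mathcal{AP}}_g$.

## 6. The log structure is formally binomial

Fix a closed point $s$ of an étale atlas $S$, with $T,\Lambda,\Delta$ as in (F3). By (F1) and (F2), $\widehat{\mathcal O}_{S,s}$ prorepresents the flat deformations of $(G_s,P_s,L_s)$. We describe these in a form adapted to Proposition 5.4; compare [Al1, §5.9].

Let $(G,P,L)$ be a deformation over an Artin local $\mathbb C$-algebra $R$. Then $G$ is an extension of an abelian scheme $A$ by $T$. The étale cover $\tilde P$, its $G$-action, and the opens $V(v)$ deform uniquely. A *Heisenberg structure* on a line bundle means lifts of commuting actions of $T$ and $\Lambda$ such that each $v\in\Lambda$ shifts $T$-weights by $v$.

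### Step 1. The Heisenberg structure on $\tilde L$ lifts along deformations

Since $P_s$ is seminormal, $\operatorname{Pic}(P_s\times\mathbb A^1)=\operatorname{Pic}(P_s)$ [Tr]. So $\operatorname{Pic}^0(P_s)$ contains no $\mathbb G_a$ and is semiabelian. By rigidity, $T$ acts trivially on it, hence on its Lie algebra $H^1(P_s,\mathcal O)$.

Let $a,p:T\times P\to P$ be the action and the projection. Let $\mathcal N$ be the line bundle descended from the trivial bundle on $T\times\tilde P$, with $v$ acting through the character $v$. A Heisenberg structure extending the deck action is an isomorphism $a^*L\cong p^*L\otimes\mathcal N$ satisfying the cocycle condition.

Consider a further deformation over a small extension with kernel $I$. The obstruction to lifting this isomorphism is a morphism
$$T\to H^1(P_s,\mathcal O)\otimes I.$$
The cocycle condition makes it a crossed homomorphism. It is therefore a homomorphism from a torus to a vector group, and vanishes. The failure of a lifted isomorphism to satisfy the cocycle condition is a class in the group cohomology $H^2(T,I)=0$, so it can be corrected.

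### Step 2. Equivariant maps $\pi:\tilde P\to A$ exist and lift

Let $V$ be a nonempty finite intersection of the $V(v)$. By (F3) and Lemma 5.1(b), $V_s$ is affine over $A_s$, with $T$-invariant functions $\mathcal O_{A_s}$. So $V/\!\!/T$ is a flat deformation of $A_s$ with an $A$-action, and hence an $A$-torsor. Inclusions induce isomorphisms of these torsors.

The nerve of $\{V(v)\}$ is the nerve of the cover of $\Lambda_{\mathbb R}$ by open stars of vertices. That is a good cover, so the nerve is contractible. All the torsors are therefore compatibly identified. Equivariant maps $\pi$ correspond to sections of the resulting torsor, which exist and lift by smoothness.

### Step 3. Splitting off the abelian part

Fix a Heisenberg structure and a map $\pi$. Put $Z=\pi^{-1}(0)$ and $Z(v)=Z\cap V(v)$. Then $\tilde P=G\times^TZ$, and $Z(v)$ is the spectrum of a monomial $R$-algebra.

Apply Lemma 5.1(c) to $[V(v)/T]\to A$. It shows that $\tilde L|_{V(v)}$ is the pullback of a line bundle on $A$, placed in weight $v$. Call this bundle $E$ when $v=0$. It defines a principal polarization. Let $E_G$ be its pullback to $G$.

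The pullback of $\tilde L$ to $G\times Z$ is $T\times T$-linearized. Its quotient by $T\times1$ is a line bundle on $A\times Z$ which, over each $Z(v)$, comes from $A$. Nonempty overlaps are faithfully flat over $R$, and the nerve is connected. So the classifying map $Z\to\operatorname{Pic}_{A/R}$ is constant with value $E$. Hence
$$\tilde L|_{G\times Z}=E_G\boxtimes L_Z,\tag{3}$$
where $L_Z$ is $T$-linearized and has a distinguished invariant generator $\theta$ on $Z(0)$.

Let $\mathcal K(R)$ be the group of triples $(v,\gamma,\psi)$, where $v\in\Lambda$, $\gamma\in G(R)$, and $\psi$ is an automorphism of $E_G$ that covers translation by $\gamma$ and shifts weights by $v$. Since $E$ is principal, each $v$ occurs and determines the image of $\gamma$ in $A$. So there is an exact sequence
$$1\to T(R)\times R^*\to\mathcal K(R)\to\Lambda\to0.$$

Splittings $\kappa$ of this sequence exist. Lift a basis $v_1,v_2,\dots$ of $\Lambda$. The commutators of the lifts are scalars, and the commutator of $t\in T$ with a lift of $v_i$ is $v_i(t)$. So we can successively multiply the lift of $v_j$ by an element of $T$ to make it commute with the earlier lifts. The same procedure lifts a given splitting along a surjection of Artin rings, since the corrections can be chosen to reduce to $1$.

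Fix $\kappa$, and write $\kappa(v)=(v,\gamma_v,\psi_v)$. The deck transformation $v$ covers a translation of $A$. For any lift $\gamma\in G(R)$ of that translation, $v$ is induced by the automorphism $(\gamma,\gamma^{-1}v)$ of $G\times Z$. Its action on (3) shifts weights by $(v,v)$. By the see-saw principle on $A\times Z$, that action is the product of an element of $\mathcal K(R)$ over $v$ and an automorphism of $(Z,L_Z)$.

By the exact sequence, we may take the first factor to be $\kappa(v)$. The second factors are then unique. They form a $\Lambda$-action on $Z$ and a Heisenberg structure on $L_Z$.

We have obtained an *abelian datum* $(A,E,G,\kappa)$ and a *toric datum* $(Z,L_Z,\theta)$ with its actions. Fix such data on the closed fibre.

Conversely, take flat deformations of both data. On $E_G\boxtimes L_Z$, the antidiagonal $T$ commutes with the diagonal $\Lambda$. Dividing by both gives a deformation $(G,P,L)$, equipped with a Heisenberg structure, a map $\pi$ and a splitting $\kappa$. The two constructions are inverse. Each of these three choices lifts along deformations, so
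$$\operatorname{Def}^{\rm ab}\times\operatorname{Def}^{\rm tor}\to\operatorname{Def}(G_s,P_s,L_s)\tag{4}$$
is formally smooth.

The functor $\operatorname{Def}^{\rm ab}$ is unobstructed. Indeed, principally polarized $(A,E)$ are unobstructed, $G$ is given by a homomorphism from $\Lambda$ to the smooth dual abelian scheme, and $\kappa$ lifts. Its hull $R^{\rm ab}$ is therefore a power series ring.

### Step 4. The toric datum is binomial

Write $Z(0)=\operatorname{Spec}B$. Choose the $e_{a_i}$ lifting fixed generators on the closed fibre, and normalize the $e_m$ as in Lemma 5.2. These choices lift along deformations. With them, $B$ is equivalent to a homomorphism $H_\Sigma\to R$.

Consider the finitely many $v$ that share a cell with $0$. For these, $Z(0)\cap Z(v)=\operatorname{Spec}B[e_v^{-1}]$; all other overlaps with $Z(0)$ are empty. The action of $v$ gives a graded isomorphism
$$g_v:B[e_{-v}^{-1}]\to B[e_v^{-1}]$$
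and a unit $\ell_v$ of degree $v$ with $v\theta=\ell_v\theta$. Whenever $0,v,v+w$ share a cell, we have
$$g_vg_w=g_{v+w},\qquad\ell_v\,g_v(\ell_w)=\ell_{v+w}\tag{5}$$
on the triple overlap. Conversely, any such $(B,g_v,\ell_v)$ deforming the given one glues to a toric datum.

Fix bases $e^v_m=e_{m+kv}/e_v^k$ of $B[e_v^{-1}]$, with $k=k(v,m)$ large. Their structure constants $c^v(m,n)$ are images of fixed elements of $H_\Sigma$. Write $g_v(e^{-v}_m)=\beta_v(m)e^v_m$ and $\ell_v=\lambda_ve_v$, with $\beta_v(m),\lambda_v\in R^*$. Multiplicativity of $g_v$ reads
$$c^{-v}(m,n)\,\beta_v(m+n)=c^v(m,n)\,\beta_v(m)\beta_v(n).\tag{6}$$
All maps in (5) take homogeneous generators to homogeneous generators. So (5), evaluated in each degree, consists of equations between Laurent monomials in the $\beta_v(m)$, the $\lambda_v$, and units of $H_\Sigma$.

Let $H$ be obtained from $H_\Sigma$ by adjoining invertible symbols $\beta_v(m),\lambda_v$ and imposing (5) and (6).

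This monoid is finitely generated. For fixed $v$, the cones $\sigma+\mathbb Rv$ with $v\in\sigma\in\Sigma$ cover $\Lambda_{\mathbb R}$. If $m,n$ lie in one of them, both structure constants in (6) are nonzero on the closed fibre, hence are units of $H_\Sigma$. So (6) expresses every $\beta_v(m)$ through finitely many of them and units of $H_\Sigma$.

The closed fibre defines a point $y\in\mathbb A_H$. By construction, $\widehat{\mathcal O}_{\mathbb A_H,y}$ prorepresents toric data with chosen generators. Put
$$\mathcal R=R^{\rm ab}\,\widehat\otimes\,\widehat{\mathcal O}_{\mathbb A_H,y}.$$
It is a power series ring over $\widehat{\mathcal O}_{\mathbb A_H,y}$. By (4), it is also one over $\widehat{\mathcal O}_{S,s}$.

### Step 5. The two log structures agree

Over $R=\mathcal R/\mathfrak m^n$, Step 3 gives $\mathcal P=[Z/(T\times\Lambda)]$. The patch $U=[Z(0)/T]$ covers $\mathcal P$, and $U\times_{\mathcal P}U=\coprod_vU_v$. The two projections are the inclusion and the map induced by $g_v$. So an element of $\operatorname{Lift}_N(\mathcal P)$ is a lift $H_\Sigma\to N$ that satisfies (6) in $N$.

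Units lift uniquely to $N$, and the relations (5) involve only units. Such a lift is therefore the same as a lift of $H\to R$ to $N$. By Proposition 5.4, the pullback of $M_S$ to $R$ is the log structure associated with $H\to R$. These identifications are compatible in $n$. Thus $\overline{\mathcal{AP}}_g$ is formally binomial.

If $T=1$, then $H$ is trivial. If $T\ne1$, then $c(m,-m)$ vanishes at $s$ for $m\neq0$. So the trivial locus is $\mathcal A_g$. By Theorem 2(a), the integralization is reduced and its trivial locus is dense. It is therefore the reduced closure of $\mathcal A_g$. The remaining assertions of Theorem 3 follow from Theorem 2. ∎

**Remark.** Theorem 1 and Proposition 5.4 also give a logarithmic moduli interpretation of all the components, as anticipated in [PR]. For an fs log scheme $Y$ of finite type over $\mathbb C$, a map $Y\to\mathsf F^s(\overline{\mathcal{AP}}_g)$ is a family $(G,P,\Theta)$ over $\underline Y$ together with an $(M_Y\sqcup\{\infty\})$-lift of $[P/G]$. The normalization of each irreducible component of $\overline{\mathcal{AP}}_g$ is a connected component of this toroidal stack.

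## References

- [Al1] V. Alexeev, *Complete moduli in the presence of semiabelian group action*, Ann. of Math. 155 (2002).
- [Al2] V. Alexeev, *On extra components in the functorial compactification of $A_g$*, arXiv:math/9905142.
- [Alp] J. Alper, *On the local quotient structure of Artin stacks*, J. Pure Appl. Algebra 214 (2010).
- [AHR] J. Alper, J. Hall, D. Rydh, *A Luna étale slice theorem for algebraic stacks*, Ann. of Math. 191 (2020).
- [DB] P. Du Bois, *Complexe de de Rham filtré d'une variété singulière*, Bull. Soc. Math. France 109 (1981).
- [DMM] A. Dickenstein, L. Matusevich, E. Miller, *Combinatorics of binomial primary decomposition*, Math. Z. 264 (2010).
- [ES] D. Eisenbud, B. Sturmfels, *Binomial ideals*, Duke Math. J. 84 (1996).
- [GS] M. Gross, B. Siebert, *Mirror symmetry via logarithmic degeneration data I*, J. Differential Geom. 72 (2006).
- [HMU] A. Huszar, S. Marcus, M. Ulirsch, *Clutching and gluing in tropical and logarithmic geometry*, J. Pure Appl. Algebra 223 (2019).
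- [Ka1] K. Kato, *Logarithmic structures of Fontaine–Illusie*, in Algebraic Analysis, Geometry, and Number Theory (1989).
- [Ka2] K. Kato, *Toric singularities*, Amer. J. Math. 116 (1994).
- [KK] J. Kollár, S. Kovács, *Log canonical singularities are Du Bois*, J. Amer. Math. Soc. 23 (2010).
- [Ol] M. Olsson, *Compactifying moduli spaces for abelian varieties*, Lecture Notes in Math. 1958 (2008).
- [PR] T. Poiret, D. Ranganathan, *The many faces of a logarithmic scheme*, arXiv:2412.12078.
- [PS] I. Peeva, M. Stillman, *Toric Hilbert schemes*, Duke Math. J. 111 (2002).
- [Sa] M. Saito, *Mixed Hodge complexes on algebraic varieties*, Math. Ann. 316 (2000).
- [SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*.
- [Tr] C. Traverso, *Seminormality and Picard group*, Ann. Scuola Norm. Sup. Pisa 24 (1970).
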